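# Disk-like global sections on the tight three-sphere from Gromov's spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hryniewicz–Salomão characterization of the periodic orbits that bound disk-like global sections of a nondegenerate Reeb flow on the tight three-sphere. Degenerating Gromov's spheres in $S^2\times S^2$ produces, through each point off the orbit, an immersed plane transverse to the flow. The open book is then obtained by averaging an angle function along the flow. The proof uses no Bishop family and no moduli space of planes.

## 1. Introduction

Let $\lambda$ be a contact form on $S^3$, with contact structure $\xi$, Reeb field $R$ and Reeb flow $\phi^t$. Periodic orbits may be multiply covered unless called simple. We write $\mu$ for the Conley–Zehnder index in a global trivialization of $\xi$, and $\operatorname{sl}$ for the self-linking number.

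A *disk-like global section* is a smoothly embedded closed disk $D$ such that $\partial D$ is a periodic orbit, the interior of $D$ is transverse to $R$, and every other trajectory hits $D$ infinitely often in both time directions.

**Theorem** (Hryniewicz–Salomão [HS]). *Let $\lambda$ be a nondegenerate tight contact form on $S^3$ and let $K$ be a simple periodic orbit. The following are equivalent.*

*(a) $K$ bounds a disk-like global section.*

*(b) $K$ is unknotted, $\operatorname{sl}(K)=-1$, $\mu(K)\ge3$, and every periodic orbit $\gamma$ with $\mu(\gamma)=2$ satisfies $\operatorname{lk}(\gamma,K)\neq0$.*

*(c) $K$ is the binding of an open book all of whose pages are disk-like global sections.*

Clearly (c) implies (a), and (a)⇒(b) is elementary (§5). The substance is (b)⇒(c).

### Previous work

Hofer, Wysocki and Zehnder [HWZ3] constructed disk-like global sections for dynamically convex forms. Hryniewicz [H1] proved the Theorem for such forms, and [HS] proved it in general. There are extensions to lens spaces [HLS] and, for sufficiency, to degenerate forms [HS2]. We do not reprove these extensions.

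The known proofs of (b)⇒(c) start from a Bishop family of holomorphic disks. They then realize the pages as a compact moduli space of embedded planes with fast exponential decay.

Hryniewicz, Salomão and Wysocki [HSW] treat planar open books. They replace the Bishop family by a cobordism from a model holomorphic open book. They use Siefring's intersection theory and weighted moduli spaces, and for a connected binding they refer back to [HS, HS2].

### What is new

The contribution of this paper is the proof of (b)⇒(c). Its main point is that the pages need not be constructed as holomorphic curves. Call an immersion $v:\mathbb C\to S^3\setminus K$ a *transverse plane* if $v^*d\lambda>0$ and the loops $t\mapsto v(re^{it})$ converge uniformly, as $r\to\infty$, to $K$ traversed once along the flow.

**Proposition A.** *If (b) holds, every point of $S^3\setminus K$ lies on a transverse plane.*

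We never need these planes to be embedded, to be mutually disjoint, or to vary continuously. Proposition A follows from one compactness argument and the intermediate value theorem (§3). The ergodic theorem and an explicit formula then give (c) (§4).

| Step in [HS] | Here |
|---|---|
| Special spanning disk, Bishop family, boundary estimates | Eliashberg's normal form and Gromov's fibration |
| Fredholm theory for punctured disks with boundary | One use of the standard dimension formula |
| Fast decay of the limit plane | Immediate from a linking number |
| Embeddedness of planes and of their projections | Not needed |
| Weighted Fredholm theory of fast planes, from [H1] | Not needed |
| A second compactness theorem, for fast planes | Not needed |
| The open book theorem of [H1] | The time average (5) |

The results quoted from contact topology and holomorphic curve theory are (F1)–(F6) below. They are general tools that predate [HS], and none concerns global sections. No result of [HS], [H1] or their sequels is used.

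Several ideas are borrowed. Degenerating Gromov's spheres to study Reeb flows goes back to [HWZ4]. The cylinder over the binding is kept holomorphic in [HSW]. Lemma 2 is a shortened form of winding arguments in [HWZ4, HS]. The passage from positive linking to a section is due to Schwartzman [S] and Fried [Fr]; see [H2, CDHR] for versions with invariant measures. We prove the case we need.

## 2. Setting and standard tools

Orient $S^3$ by $\lambda\wedge d\lambda$, orient $\xi$ by $d\lambda$, and orient orbits by the flow. Let $\pi_\xi:TS^3\to\xi$ be the projection along $R$.

Let $\rho(\gamma)$ be the rotation number of the linearized flow along a periodic orbit $\gamma$, counted in full turns in a global trivialization of $\xi$. Then $\rho(\gamma^k)=k\rho(\gamma)$, and nondegeneracy gives $\mu=\lfloor\rho\rfloor+\lceil\rho\rceil$. Hence
$$\mu=2\iff\rho=1,\qquad\qquad \mu\ge3\iff\rho>1 .$$

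Assume (b) until the end of §4. Let $\lambda_0=\frac12\sum(x_jdy_j-y_jdx_j)$ on $\mathbb C^2$.

**(F1) Normal form** [E1, E2]. *A tight contact structure on $S^3$ is diffeomorphic to $\ker\lambda_0$. In this structure, transverse unknots with equal self-linking numbers are transversely isotopic.*

Transverse isotopies extend to contact isotopies [Ge, §2.6]. So we may assume
$$\lambda=f\lambda_0|_{S^3}\quad(f>0),\qquad K=S^3\cap\{z_2=0\}.$$
The linking number of a loop with $K$ is then the winding number of $z_2$ along it. The global section $(-\bar z_2,\bar z_1)$ of $\xi$ equals $(0,e^{-it})$ at $(e^{it},0)\in K$. Therefore
$$\text{the section }(0,1)\text{ of }\xi|_K\text{ has winding number }1\text{ in the global trivialization.}\tag{1}$$

Identify $\mathbb R\times S^3$ with $\mathbb C^2\setminus\{0\}$ by $(a,p)\mapsto\sqrt{e^af(p)}\,p$, so that $\lambda_0$ becomes $e^a\lambda$. Put $S^2=\mathbb C\cup\{\infty\}$ and
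$$Q=S^2\times S^2,\qquad o=(0,0),\qquad W=Q\setminus\{o\},$$
$$L_0=S^2\times\{0\},\qquad L_\infty=S^2\times\{\infty\},\qquad V=\{\infty\}\times S^2,\qquad A=[L_0].$$
Give $Q$ the symplectic form $\omega=\sigma\oplus\sigma$, where the area form $\sigma$ is standard on a disk so large that $\omega=d(e^a\lambda)$ on $\{a\le1\}$. Thus $W$ has a negative cylindrical end $\{a\le0\}$, in which $L_0$ coincides with $\mathbb R\times K$.

Choose an $\omega$-compatible almost complex structure $J$ on $W$ such that:

- on $\{a\le0\}$ it is translation invariant, with $J\partial_a=R$ and $J\xi=\xi$;
- $L_0\setminus\{o\}$, $L_\infty$ and $V$ are $J$-holomorphic.

These conditions are consistent because $K$ is a Reeb orbit. To obtain $J$, take the product structure near $L_\infty\cup V$, and extend first along the symplectic surface $L_0$ and then over the rest of $W$. The symplectization $\mathbb R\times S^3$ carries the translation invariant extension of $J|_{\{a\le0\}}$.

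**(F2) Gromov's fibration** [Gr, §2.4; MS, §9.4]. *For any $\omega$-compatible almost complex structure on $Q$, the holomorphic spheres in class $A$ are embedded and are the fibres of a fibration of $Q$. If $V$ is holomorphic, each fibre meets $V$ exactly once, transversely.*

**(F3) Positivity of intersections** [MS, §2.6]. *Let $Y$ be a properly embedded holomorphic surface in an almost complex four-manifold. A connected holomorphic curve that is a $C^\infty_{\rm loc}$-limit of holomorphic curves disjoint from $Y$ is either disjoint from $Y$ or contained in $Y$.*

**(F4) Compactness** [BEHWZ, §10]. *A sequence of $J$-holomorphic spheres $S_j\subset W$ in class $A$ has a subsequence converging to a holomorphic building.*

The required energy bound comes from the fixed homology class. The building has a top level in $W$ and finitely many lower levels, possibly none, in $\mathbb R\times S^3$. Its components are finite-energy punctured spheres, and components within a level may be joined by nodes. The negative punctures of each level are matched with the positive punctures of the next along periodic orbits, called *breaking orbits*. The last level has no negative punctures. We use the following parts of the statement.

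1. The graph of components, with nodes and breaking orbits as edges, is a tree. Constant components have at least three nodes. No lower level consists solely of trivial cylinders without nodes.
2. Away from nodes, each component is a $C^\infty_{\rm loc}$-limit of pieces of the $S_j$. For lower levels, the pieces are first translated in $a$.
3. Let $\overline W=W\cup(\{-\infty\}\times S^3)$, and project the lower levels to $\{-\infty\}\times S^3$. The building becomes a continuous map $S^2\to\overline W$, whose image consists of the top level, the projected lower levels and the breaking orbits. Suitably parametrized, the $S_j$ converge uniformly to this map.

**(F5) Dimension formula** [D; W, Lecture 7]. *After a generic perturbation of $J$ within the open set $\mathcal O=\{0<a<1\}\setminus L_0$, the following holds. The simple finite-energy spheres in $W$ that meet $\mathcal O$, with given asymptotic orbits $\gamma_1,\dots,\gamma_k$ and given relative homology class, form a second countable manifold of dimension*
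$$k-2+2c_1-\sum_i\mu(\gamma_i).$$
*Here $c_1$ is the Chern number relative to the trivialization of $TW=\mathbb C\oplus\xi$ on the end. The manifold is empty if this number is negative.*

Fix such a $J$. It still satisfies the two conditions above.

**(F6) Winding numbers** [HWZ1, HWZ2]. *Let $u=(a,v)$ be a finite-energy sphere in $\mathbb R\times S^3$ with one positive puncture, at $\gamma$, and $k\ge0$ negative punctures, at $\gamma_1,\dots,\gamma_k$. One of the following holds.*

- *The curve is a branched cover of a trivial cylinder. Then $k\ge1$ and $\rho(\gamma)=\sum\rho(\gamma_i)$.*
- *At each puncture, $v$ approaches its orbit from the direction of a nowhere vanishing section of $\xi$. The winding numbers $w,w_1,\dots,w_k$ of these sections in the global trivialization satisfy*
$$w\le\rho(\gamma),\qquad w_i\ge\rho(\gamma_i),\qquad w=1+Z+\sum_{i=1}^k(w_i-1).\tag{2}$$
*Here $Z\ge0$ counts the zeros of the complex linear map $\pi_\xi\circ dv$, each with positive multiplicity.*

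## 3. Proof of Proposition A

Let $B_n=\{a\le-n\}\cup\{o\}$, a compact ball. Choose an $\omega$-compatible $J_n$ on $Q$ that equals $J$ outside $B_n$ and makes $L_0$ holomorphic. By (F2) there is a continuous map $F_n:Q\to S^2$ whose fibre over $c$ is the $J_n$-sphere in class $A$ through $(\infty,c)$. In particular,
$$F_n^{-1}(0)=L_0,\qquad F_n^{-1}(\infty)=L_\infty .$$

The set $U_n=S^2\setminus F_n(B_n)$ is open, contains $\infty$, and does not contain $0$. For $c\in U_n$, the sphere $S_c=F_n^{-1}(c)$ avoids $B_n$. It is therefore holomorphic for $J$ and for all $J_m$ with $m\ge n$, so it also equals $F_m^{-1}(c)$. Hence $U_n\subset U_{n+1}$, and $S_c$ is well defined for every $c$ in the open set
$$U=\bigcup_nU_n .$$

We will show that $U$ omits only countably many points. Let $c\in\partial U$, and take any sequence $c_j\to c$ in $U\setminus\{\infty\}$. By (F4), a subsequence of $S_{c_j}$ converges to a building, which we call a *limit at $c$*. The spheres $S_{c_j}$ are simply connected and avoid $L_0\cup L_\infty$. Hence
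$$z_2\text{ has winding number zero along every loop in }S_{c_j}.\tag{3}$$

**Lemma 1.** *A limit at $c$ has no nodes, and each lower component has exactly one positive puncture. Its top level is a single simple curve $C$ through $(\infty,c)$, with at least one puncture, whose closure in $Q$ represents $A$.*

*Proof.* Send the punctures of each nonconstant top component to $o$. This gives classes in $H_2(Q)$ with sum $A$. Each has positive $\omega$-area, since $J$ is compatible and the boundary terms $\int e^a\lambda$ vanish at the punctures. But $\omega(A)$ generates $\omega(H_2(Q))$. So there is just one nonconstant top component $C$. It represents the primitive class $A$ and is therefore simple.

Every nonconstant lower component has a positive puncture, by the maximum principle. It is thus joined to $C$ by an ascending path of breaking orbits. A second positive puncture, or a node between nonconstant components, would create a cycle in the tree. Constant components could only form subtrees hanging off the rest, and a leaf of such a subtree would have only one node. So there are no constant components and no nodes.

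The curve $C$ contains $\lim(\infty,c_j)=(\infty,c)$. If it had no punctures, it would avoid some $B_n$ and equal $F_n^{-1}(c)$. This would give $c\in U$, which is impossible since $U$ is open. ∎

The next lemma is the only place where the linking hypothesis is used.

**Lemma 2.** *Every breaking orbit $\gamma$ of a limit at $c$ satisfies $\rho(\gamma)>1$.*

*Proof.* First, $\rho(\gamma)\ne1$. If $\gamma$ covers $K$, this follows from $\rho(K)>1$. Otherwise $\gamma$ is disjoint from $K$ and is a uniform limit of projections of loops in $S_{c_j}$. Then $\operatorname{lk}(\gamma,K)=0$ by (3), so $\rho(\gamma)\neq1$ by (b).

Now induct upwards from the lowest level. Let $u$ be the component whose positive puncture is at $\gamma$. By induction, its $k\ge0$ negative orbits satisfy $\rho(\gamma_i)>1$. If $u$ covers a trivial cylinder, then $\rho(\gamma)=\sum\rho(\gamma_i)>1$. Otherwise (2) gives $w_i\ge2$, and so
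$$\rho(\gamma)\ \ge\ w\ \ge\ 1+Z+k .\tag{4}$$
Since $\rho(\gamma)\ne1$, we conclude that $\rho(\gamma)>1$. ∎

**Lemma 3.** *The set $S^2\setminus U$ is countable and equals $\partial U$.*

*Proof.* Let $c\in\partial U\setminus\{0\}$. Let $C$ be the top level of a limit at $c$, with asymptotic orbits $\gamma_1,\dots,\gamma_k$, where $k\ge1$. Since $(\infty,c)\notin L_0$, (F3) shows that $C$ is disjoint from $L_0$. It connects the negative end to $V$, so it meets $\mathcal O$.

The trivialization of $\det TW$ on the end extends over $o$, because $H^1(S^3)=0$. Hence $c_1(C)=c_1(A)=2$. By Lemma 2, the moduli space containing $C$ has dimension
$$k+2-\sum\mu(\gamma_i)\ \le\ 2-2k\ \le\ 0 .$$
By (F5) this space is countable. There are countably many such spaces, since $\lambda$ is nondegenerate. Moreover $C$ determines $c$, because $C\cdot V=1$. Thus $\partial U$ is countable.

The complement of a countable subset of $S^2$ is connected. The set $U$ is nonempty, open and closed in $S^2\setminus\partial U$. Therefore $U=S^2\setminus\partial U$. ∎

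In particular, $0\in\partial U$.

**Lemma 4.** *Every limit at $0$ consists of $L_0\setminus\{o\}$ and one plane $u=(a,v)$, and $v$ is a transverse plane.*

*Proof.* The top curve $C$ meets $L_0$ at $(\infty,0)$, so it lies in $L_0$ by (F3). Since it represents $A$, it equals $L_0\setminus\{o\}$ and has a single puncture, at the simple orbit $K$.

The next level is therefore a single curve $u=(a,v)$ with positive puncture at $K$. It is not a trivial cylinder, by (F4). It is not a multiple cover of one, because $K$ is simple. So the second case of (F6) applies, and (F3) shows that $v$ avoids $K$.

The image under $v$ of a small circle around the positive puncture is a limit of projections of loops in $S_{c_j}$. By (3), $z_2$ has winding number zero along it. By (1), this says that $w=1$. Now (4) forces $Z=k=0$. Thus $u$ is a plane and $\pi_\xi\circ dv$ is everywhere a complex linear isomorphism, so $v^*d\lambda>0$. ∎

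*Proof of Proposition A.* Fix $p\in S^3\setminus K$. The closure of the ray $\{tp:t>0\}$ in $Q$ is an arc $\ell$ from $o$ to a point of $L_\infty$. It meets $L_0$ only at $o$.

By Lemma 3 there are radii $r_j\to0$ such that each circle $\{|c|=r_j\}$ lies in $U$. By compactness, this circle lies in some $U_{n_j}$. Along $\ell$, the function $|F_{n_j}|$ runs continuously from $0$ to $\infty$, so it takes the value $r_j$. We obtain points
$$x_j\in\ell\cap S_{c_j},\qquad |c_j|=r_j .$$

Pass to a subsequence so that $S_{c_j}$ converges to a limit at $0$ and $x_j\to x\in\overline W$. By Lemma 4 and uniform convergence,
$$x\in(L_0\setminus\{o\})\ \cup\ \big(\{-\infty\}\times(K\cup v(\mathbb C))\big)$$
for a transverse plane $v$. On the other hand, $x$ lies in $(\ell\setminus\{o\})\cup\{(-\infty,p)\}$. Hence $x=(-\infty,p)$ and $p\in v(\mathbb C)$. ∎

## 4. From transverse planes to the open book

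No holomorphic curves are used from here on. Blow up $K$ to obtain the compact solid torus
$$N=\{(z_1,r)\in\mathbb C\times[0,1]:|z_1|^2+r^2=1\}\times\mathbb R/2\pi\mathbb Z .$$
The map $\beta(z_1,r,\theta)=(z_1,re^{i\theta})$ identifies the interior of $N$ with $S^3\setminus K$.

Since $dz_2(R)$ vanishes on $K$, we can write $dz_2(R)=h_1z_2+h_2\bar z_2$ with smooth complex functions $h_1,h_2$. Along the flow,
$$\dot r=r\operatorname{Re}(h_1+h_2e^{-2i\theta}),\qquad \dot\theta=\operatorname{Im}(h_1+h_2e^{-2i\theta}).$$
So $R$ extends smoothly to $N$, tangent to the boundary. On $\partial N$, its flow is the linearized flow acting on directions normal to $K$. In particular, it maps the $\theta$-circles in $\partial N$ to one another, preserving their orientation.

Put $g=d\theta(R)$ and $\Delta_t(x)=\int_0^tg(\phi^sx)\,ds$. Let $T_K$ be the period of $K$. By (1), for every $x\in\partial N$,
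$$\lim_{t\to\infty}\frac{\Delta_t(x)}t=\frac{2\pi(\rho(K)-1)}{T_K}>0 .$$

**Lemma 5.** *Every invariant probability measure $m$ on $N$ satisfies $\int g\,dm>0$.*

*Proof.* By ergodic decomposition, we may assume that $m$ is ergodic. Then $\Delta_t(x)/t\to\int g\,dm$ for almost every $x$. If $m$ is supported in $\partial N$, the claim follows from the last formula.

Otherwise choose $p\in\operatorname{supp}m\setminus\partial N$ and, by Proposition A, a transverse plane $v$ through $p$. The map $v:\mathbb C\to S^3\setminus K$ is proper and transverse to the flow, so a compact trajectory segment meets it finitely often. Choose $\tau\in(0,1)$ with $q=\phi^{-\tau}(p)\notin v(\mathbb C)$.

Take an open ball $E$ around $q$ whose closure misses the compact set $K\cup v(\mathbb C)$. By transversality, we may shrink $E$ so that every trajectory starting in $E$ crosses $v$ within time $1$. Since $q\in\operatorname{supp}m$, we have $m(E)>0$. Choose $x\in E$ at which the time averages of $g$ and $\mathbf 1_E$ converge to their integrals.

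There are arbitrarily large $t$ with $\phi^t(x)\in E$. For such $t$, close the segment $\phi^{[0,t]}(x)$ by an arc in $E$, and let $l(t)$ be the linking number of this loop with $K$. Since $\theta$ has a bounded real lift on $E$,
$$2\pi\, l(t)=\Delta_t(x)+O(1).$$

The number $l(t)$ is also the intersection number of the loop with $v$. All intersections lie on the trajectory segment, and all are positive. So there are at most $l(t)$ crossing times in $[0,t]$. Each $s\in[0,t-1]$ with $\phi^s(x)\in E$ precedes a crossing time by at most $1$. Hence
$$l(t)\ \ge\ \int_0^{t-1}\mathbf 1_E(\phi^sx)\,ds .$$
Dividing by $t$ and letting $t\to\infty$ gives $\int g\,dm\ge2\pi\,m(E)>0$. ∎

*Proof of (b)⇒(c).* There is $T>0$ with $\Delta_T>0$ on all of $N$. Otherwise there would be points $x_n$ with $\Delta_n(x_n)\le0$. A weak limit of the uniform probability measures on the segments $\phi^{[0,n]}(x_n)$ would then be invariant and contradict Lemma 5.

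Define a smooth map $\Theta:N\to\mathbb R/2\pi\mathbb Z$ by
$$\Theta=\theta+\frac1T\int_0^T\Delta_t\,dt,\qquad\text{so that}\qquad d\Theta=\frac1T\int_0^T(\phi^t)^*d\theta\;dt .\tag{5}$$
Then $d\Theta(R)=\Delta_T/T>0$ on $N$. Also $d\Theta(\partial_\theta)>0$ on $\partial N$, because the flow there preserves the oriented $\theta$-circles.

Thus $\Theta$ is a submersion on $N$ and on $\partial N$, hence a fibration. It is homotopic to $\theta$, which is a homotopy equivalence. Its fibres are therefore contractible compact surfaces, that is, disks.

On each $\theta$-circle in $\partial N$, the map $\Theta$ has degree one and positive derivative. So each fibre meets each such circle exactly once and is not tangent to it. The map $\beta$ collapses exactly these circles, and $\ker d\beta=\mathbb R\partial_\theta$ along $\partial N$. Hence $\beta$ maps each fibre to a smoothly embedded disk with boundary $K$. These disks are the pages of an open book.

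Finally, $d\Theta(R)$ has a positive lower bound on the compact manifold $N$. Every trajectory in $S^3\setminus K$ therefore crosses every page transversely, infinitely often in both time directions. ∎

## 5. Necessity

For completeness we prove (a)⇒(b), along the lines of [HS]. Let $D$ be a disk-like global section with $\partial D=K$. Then $K$ is unknotted.

Orient $D$ so that $d\lambda>0$ on its interior. By Stokes' theorem, the boundary orientation agrees with the flow. Every periodic orbit in $S^3\setminus K$ meets $D$, always positively, so it has positive linking number with $K$.

*Self-linking.* Choose a positive area form $\Omega$ on $D$ and define a vector field $Y$ by $\iota_Y\Omega=\lambda|_D$. Then $Y$ lies in $TD\cap\xi$ and points outward along $K$, so its zeros have total index $1$.

Over the interior of $D$, the map $\pi_\xi:TD\to\xi$ is an orientation-preserving isomorphism that fixes $Y$. So $Y$ also has total index $1$ as a section of $\xi|_D$. Thus the Seifert framing $Y|_K$ has winding number $1$ in the global trivialization. This means that $\operatorname{sl}(K)=-1$, and that the rotation number of $K$ in the Seifert framing is $\rho(K)-1$.

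*The index.* Take a tubular neighbourhood of $K$ with a positively oriented meridional angle $\theta$, in which $D$ is given by $\theta=0$. Trajectories cross $\{\theta\in2\pi\mathbb Z\}$ only upwards. So a real lift of $\theta$ drops by at most $2\pi$ along any trajectory segment in this neighbourhood. Letting segments tend to $K$, we get the same bound for the linearized flow. Hence $\rho(K)\ge1$.

Suppose that $\rho(K)=1$. The linearized return map then fixes a ray, so by nondegeneracy $K$ is hyperbolic with positive eigenvalues. One half of its local stable manifold is a compact annulus with one boundary component on $K$. The angle $\theta$ extends continuously to this annulus and has degree $\rho(K)-1=0$ along $K$. It therefore has a bounded real lift on the annulus.

But a trajectory in the annulus converging to $K$ crosses $D$ infinitely often, and $\theta$ gains $2\pi$ between successive crossings. This is a contradiction.

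So $\rho(K)>1$, and $K$ and all its covers have index at least $3$. Every orbit of index $2$ therefore lies in $S^3\setminus K$ and links $K$. This proves (b) and completes the proof of the Theorem. ∎
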